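\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[A Koszul resolution for pro-$p$-Iwahori Hecke algebras]{A Koszul resolution and extensions between simple modules of pro-$p$-Iwahori Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Abe's description of the extension groups between simple modules of pro-$p$-Iwahori Hecke algebras in characteristic $p$.
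\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $\HH$ be its pro-$p$-Iwahori Hecke algebra over an algebraically closed field $C$ of characteristic $p$.
Every non-zero smooth representation of $G$ over $C$ gives a non-zero $\HH$-module, so the homological algebra of $\HH$ is a natural first approximation to that of $G$.

The simple $\HH$-modules are the modules $I(P,\sigma,Q)$ of \cite{Abe19a}.
Here $P$ is a standard parabolic subgroup, $\sigma$ is a simple supersingular module of the algebra $\HH_P$ of its Levi subgroup, and $Q$ lies between $P$ and a parabolic subgroup $P(\sigma)$.
The extensions between them were determined by Abe \cite{Abe23}.
Our purpose is to give a simpler proof of his result, which we state as two theorems.

\begin{thm}\label{thm:A}
Let $\pi_j = I(P_j,\sigma_j,Q_j)$ $(j = 1,2)$ be simple $\HH$-modules.
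\begin{enumerate}
\item If $P_1\ne P_2$ or $P(\sigma_1)\ne P(\sigma_2)$, then $\Ext^i_\HH(\pi_1,\pi_2) = 0$ for all $i$.
\item Suppose that $P_1 = P_2 = P$ and $P(\sigma_1) = P(\sigma_2)$.
Let $r$ be the cardinality of the symmetric difference $\Delta_{Q_1}\sd\Delta_{Q_2}$ of the sets of simple roots.
Then
\[
\Ext^i_\HH(\pi_1,\pi_2)\simeq\Ext^{i - r}_{R_D}(\sigma_1,\sigma_2)
\]
for all $i$, where $D = \Delta_{P(\sigma_1)}\setminus\Delta_P$ and $R_D$ is the quotient of $\HH_P$ defined in subsection~\ref{subsec:R}.
It is a generic algebra in the sense of Vign\'eras.
\end{enumerate}
\end{thm}

The algebra $R_D$ is the algebra $\HH_P/I$ of \cite{Abe23}.
The case $P(\sigma_1)\ne P(\sigma_2)$ is formulated differently there; Remark~\ref{rem:comparison} recovers that formulation.

\begin{thm}\label{thm:B}
Let $\pi,\pi'$ be simple supersingular modules of a generic algebra $\HH = \HH^\aff\otimes_{C[Z_\kappa]}C[\Omega(1)]$.
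There is an exact sequence
\begin{equation}\label{eq:ses}
0\to H^1(\Omega,\Hom_{\HH^\aff}(\pi,\pi'))\to\Ext^1_\HH(\pi,\pi')\to\Ext^1_{\HH^\aff}(\pi,\pi')^\Omega\to 0,
\end{equation}
whose outer terms are given explicitly by \eqref{eq:left} and \eqref{eq:right}.
\end{thm}

We describe the proof.

(1)
The center of $\HH$ gives Theorem~\ref{thm:A}~(1).

(2)
The algebra $R_D$ is the quotient of $\HH_P$ by a regular sequence $(x_\alpha)_{\alpha\in D}$ of central elements.
The parabolic induction $I_P(\HH_P)$ of the regular module has coordinates indexed by a subset of the Weyl group.
Asking certain coordinates to be divisible by certain $x_\alpha$, we get submodules $M_X$ for $X\subset D$.
Write $\pi_X(\sigma) = I(P,\sigma,Q)$ where $\Delta_Q = \Delta_P\cup X$; this construction makes sense for every $R_D$-module $\sigma$.
We obtain a resolution
\[
\dots\to\bigoplus_{\#K = 2}M_{X\sd K}\to\bigoplus_{\#K = 1}M_{X\sd K}\to M_X\to\pi_X(R_D)\to 0\qquad(K\subset D),
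\]
which in each coordinate is a Koszul complex (Proposition~\ref{prop:Koszul}).

(3)
We show that $\Ext^i_\HH(M_X,\pi_Y(\sigma))$ is $\sigma$ if $X = Y$ and $i = 0$, and is zero otherwise (Proposition~\ref{prop:dual}).
So, when $\Hom_\HH(\cdot,\pi_Y(\sigma))$ is applied to the resolution, only the term $K = X\sd Y$ survives.
This gives Theorem~\ref{thm:A}~(2).

(4)
The surjectivity in \eqref{eq:ses} holds because $\Hom_{\HH^\aff}(\pi,\pi')$ is a direct summand of the $\Omega$-module $\Hom_{Z_\kappa}(\pi,\pi')$.
It requires no knowledge of $\Ext^1_{\HH^\aff}$, which we compute separately by the Leibniz rule.

In \cite{Abe23}, Theorem~\ref{thm:A}~(2) is reached by three successive reductions.
They depend on the values of both adjoints of parabolic induction on simple modules \cite[Section~5]{Abe19b}, on the effect of an involution and of duality on generalized Steinberg modules \cite{Abe19c}, and on a theorem of Ollivier and Schneider on projective dimension \cite{OS14}.
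Steps (2) and (3) replace the three reductions and use none of these results.
What we take from the literature is the structure theory listed in Section~\ref{sec:prelim}.

Several ingredients have earlier sources.
Step (1) is Abe's argument \cite[3.1]{Abe23}, applied to a few more central elements.
The elements $x_\alpha$ and the role of the sets $\{\alpha\mid w(\alpha) > 0\}$ come from the proofs of the classification theorems \cite{AHHV17,Abe19a}, and the inclusions between the $M_X$ are modeled on the intertwining operators of \cite[Section~3]{Abe19a}.
For representations of $G$ in characteristic zero, the shift by a symmetric difference is due to Dat \cite{Dat06} and Orlik \cite{Orl05}.
Like Dat we use a second adjunction, and like Orlik we resolve a generalized Steinberg module by induced modules.
The computation of $\Ext^1_{\HH^\aff}$ from generators and relations is that of \cite{Fay05,Nad17,Abe23}; we only shorten the case analysis.

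\section{Preliminaries}\label{sec:prelim}
Modules are right modules.
Statements in \cite{Abe19a,Abe19b,Abe23,AHV18} are numbered as in the arXiv versions.

\subsection{Generic algebras}
Consider a Coxeter system $(W_\aff,S_\aff)$, a group $\Omega$ acting on it, and an extension $W(1)$ of $W = W_\aff\rtimes\Omega$ by a finite commutative group $Z_\kappa$.
For each lift $s\in W(1)$ of a reflection let $c_s\in C[Z_\kappa]$ be given, with $c_{wsw^{-1}} = wc_sw^{-1}$ and $c_{ts} = tc_s$ for $w\in W(1)$, $t\in Z_\kappa$.
The generic algebra (with parameter $q = 0$) \cite[4.3]{Vig16} has a basis $\{T_w\}_{w\in W(1)}$ and relations
\[
T_vT_w = T_{vw}\quad(\ell(vw) = \ell(v) + \ell(w)),\qquad T_s^2 = c_sT_s\quad(s\in S_\aff(1)),
\]
where $\ell$ is the length and $S_\aff(1)$, $W^\aff(1)$, $\Omega(1)$ denote the inverse images of $S_\aff$, $W_\aff$, $\Omega$.
It is the crossed product $\HH^\aff\otimes_{C[Z_\kappa]}C[\Omega(1)]$, where $\HH^\aff$ is spanned by the $T_w$ with $w\in W^\aff(1)$.
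A second basis $\{T^*_w\}$ satisfies the same braid relations and is determined by $T^*_s = T_s - c_s$ for $s\in S_\aff(1)$ and $T^*_u = T_u$ for $u\in\Omega(1)$.
Thus $T_s^*T_s = 0$.

We always assume that $S_\aff$ is finite, $\Omega$ is finitely generated and commutative, and $p\nmid\#Z_\kappa$.

\subsection{The algebra of a group}
The pro-$p$-Iwahori Hecke algebra is such an algebra \cite{Vig16}.
Let $S$ be a maximal split torus, $Z$ its centralizer and $Z(1)$ the pro-$p$ radical of the parahoric subgroup of $Z$.
Then $W(1) = N_G(S)/Z(1)$.
Put $\Lambda(1) = Z/Z(1)$.
Its action on the apartment by translations is a homomorphism $\nu\colon\Lambda(1)\to X_*(S)\otimes\R$ with finite kernel.
We normalize $\nu$, the positive roots $\Sigma^+$, the simple roots $\Delta$ and the embedding of the finite Weyl group $W_0$ in $W$ as in \cite[Section~2]{Abe19b}.
We fix lifts $n_w\in W(1)$ of $w\in W_0$ with $n_{vw} = n_vn_w$ when the lengths add.
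By the length formula \cite[Corollary~5.10]{Vig16}, $\lambda\in\Lambda(1)$ has length zero if and only if $W_0$ fixes $\nu(\lambda)$, and
\begin{equation}\label{eq:length}
\ell(\lambda n_{s_\alpha}) < \ell(\lambda)\quad\text{if $\alpha\in\Delta$ and $\langle\alpha,\nu(\lambda)\rangle > 0$.}
\end{equation}
Parabolic subgroups are standard.
Objects attached to the Levi subgroup of $P$ carry the index $P$, as in $\HH_P$, $W_P(1)$, $\Delta_P$, $\ell_P$, $T^P_w$.

For $X\subset\Delta$, let $G'_X$ be the group generated by the root subgroups of the roots $\pm\alpha$, $\alpha\in X$.
Let $W'_X$ be the image of $G'_X\cap N_G(S)$ in $W(1)$, and put $\Lambda_X = W'_X\cap\Lambda(1)$ and $\Lambda_\alpha = \Lambda_{\{\alpha\}}$.
We use the following facts; see \cite[2.2]{Abe19a} for the first and \cite[2.1, 3.1, 3.2]{AHV18} for the others.
\begin{itemize}
\item[(G1)] $\Lambda_X$ is generated by the $\Lambda_\alpha$, $\alpha\in X$.
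The map $\nu$ sends $\Lambda_\alpha$ onto an infinite cyclic subgroup of $\R\alpha^\vee$, with kernel $Z_\kappa\cap\Lambda_\alpha$.
\item[(G2)] If $X$ is orthogonal to $\Delta_P$, then $\Lambda_X$ is a normal subgroup of $W_P(1)$ on which $\ell_P$ vanishes.
\item[(G3)] If moreover $\Delta = \Delta_P\cup X$, then $W'_X$ is normal in $W(1)$ and $W(1) = W'_XW_P(1)$.
The Coxeter system is a product, $S_\aff = S_{\aff,P}\sqcup S_X$, and $S_X$ generates the image of $W'_X$ in $W$.
If $s\in W'_X$ lifts an element of $S_X$, then $c_s\in C[Z_\kappa\cap W'_X]$ and the sum of its coefficients is $-1$.
\end{itemize}

\subsection{Parabolic induction}
We say that $n_w\lambda\in W_P(1)$, with $\lambda\in\Lambda(1)$, is $P$-negative if $\langle\alpha,\nu(\lambda)\rangle\ge 0$ for all $\alpha\in\Sigma^+\setminus\Sigma_P^+$, and $P$-positive if the opposite inequalities hold.
The corresponding $T^P_w$, or equally the $T_w^{P*}$, span subalgebras $\HH_P^-$ and $\HH_P^+$.
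There are algebra homomorphisms
\[
j_P^{-*}\colon\HH_P^-\to\HH,\ T^{P*}_w\mapsto T^*_w,\qquad j_P^+\colon\HH_P^+\to\HH,\ T^P_w\mapsto T_w.
\]
Since $T_s = T_s^* + c_s$, we have $j_P^{-*}(T^P_{n_w}) = T_{n_w}$ for $w\in W_{0,P}$.
Fix $\lambda_P\in\Lambda(1)$, central in $W_P(1)$, such that $\nu(\lambda_P)$ is dominant with stabilizer $W_{0,P}$ \cite[Lemma~2.4]{Abe19b}.
The parabolic induction of an $\HH_P$-module $\sigma$ is
\[
I_P(\sigma) = \Hom_{(\HH_P^-,j_P^{-*})}(\HH,\sigma),\qquad(\varphi h)(h') = \varphi(hh').
\]
We write $I_P^Q$ for the induction from $\HH_P$ to $\HH_Q$.
Put $W_0^P = \{w\in W_0\mid w(\Delta_P)\subset\Sigma^+\}$.
The following properties are due to Vign\'eras \cite{Vig15b}; see also \cite[Section~2]{Abe19b}.
\begin{itemize}
\item[(I1)] $\HH_P$ is the localization of $\HH_P^-$ at the central element $T^P_{\lambda_P}$, and of $\HH_P^+$ at its inverse.
\item[(I2)] The \emph{coordinates} $\varphi_w = \varphi(T_{n_w})$, $w\in W_0^P$, give a bijection $I_P(\sigma)\simeq\bigoplus_{w\in W_0^P}\sigma$.
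The map $\psi\mapsto(h\mapsto\psi(h)(1))$ is an isomorphism $I_Q(I_P^Q(\sigma))\simeq I_P(\sigma)$.
\item[(I3)] Let $w_G\in W_0$ be the longest element and $\Delta_{P'} = -w_G(\Delta_P)$.
Then $I_P(\sigma)\simeq\sigma\otimes_{(\HH_{P'}^+,j_{P'}^+)}\HH$, where $\HH_{P'}$ acts on $\sigma$ through a fixed algebra isomorphism $\HH_{P'}\simeq\HH_P$.
\end{itemize}
By (I2), $I_P$ is exact and commutes with direct sums.
Its left adjoint $L_P(\pi) = \pi\otimes_{\HH_P^-}\HH_P$ is a localization by (I1), so it is exact too.
Hence
\begin{equation}\label{eq:adjunction}
\Ext^i_\HH(\pi,I_P(\sigma))\simeq\Ext^i_{\HH_P}(L_P(\pi),\sigma).
\end{equation}

\subsection{Supersingular modules}
For $\lambda\in\Lambda(1)$ let $E(\lambda)$ be the Bernstein element for the anti-dominant orientation \cite[Section~5]{Vig16}.
It equals $T_\lambda$ if $\ell(\lambda) = 0$.
We have $E(\lambda)E(\mu) = 0$ unless $\nu(\lambda)$ and $\nu(\mu)$ lie in a common closed Weyl chamber \cite[Theorem~5.25]{Vig16}, and $E(\lambda) = j_P^{-*}(E^P(\lambda))$ if $\lambda$ is $P$-negative \cite[Lemma~2.6]{Abe19b}.
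If $\OO\subset\Lambda(1)$ is finite and stable under conjugation by $W(1)$, then $z_\OO = \sum_{\lambda\in\OO}E(\lambda)$ is central \cite[Theorem~5.1]{Vig15a}.
A simple module is supersingular if it is killed by $z_\OO$ whenever all elements of $\OO$ have positive length.

For a character $\Xi$ of $\HH^\aff$, let $S(\Xi)$ be the set of $s\in S_\aff$ such that $\Xi(T_{\tilde s})\ne 0$ for a lift $\tilde s$.
By the classification in \cite{Oll14} and \cite[Theorem~1.6]{Vig15a}, a simple supersingular module $\pi$ has the following property.
\begin{itemize}
\item[(SS)] $\pi$ is finite-dimensional and is the direct sum of its eigenspaces $\pi_\Xi$ for $\HH^\aff$.
If $\pi_\Xi\ne 0$, then $S(\Xi)$ generates a finite group.
\end{itemize}
The simple supersingular modules of a generic algebra are defined by the construction used in that classification \cite[2.9]{Abe23}, so they also satisfy (SS).
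We shall prove Theorem~\ref{thm:B} for all simple modules satisfying (SS).

\subsection{Simple modules}
For an $\HH_P$-module $\sigma$, the simple roots of $P(\sigma)$ are those of $P$ together with the $\alpha\in\Delta$ orthogonal to $\Delta_P$ such that $T^P_\lambda$ is the identity on $\sigma$ for all $\lambda\in\Lambda_\alpha$.
Let $P\subset Q\subset P(\sigma)$ and $X = \Delta_Q\setminus\Delta_P$.
The \emph{extension} $e_Q(\sigma)$ is the unique $\HH_Q$-module on the space $\sigma$ in which $T_w^{Q*}$ acts as $T^{P*}_w$ for $w\in W_P(1)$ and as the identity for $w\in W'_X$ \cite[Section~3]{AHV18}.
By (G3),
\begin{equation}\label{eq:kill}
e_Q(\sigma)T^Q_s = 0\quad\text{if $s$ lifts an element of $S_X$.}
\end{equation}
A $P$-negative element is $Q$-negative.
Hence, as spaces of maps $\HH\to\sigma$, the $I_Q(e_Q(\sigma))$ are submodules of $I_P(\sigma)$ which decrease as $Q$ grows.
Put
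\[
I(P,\sigma,Q) = I_Q(e_Q(\sigma))\Big/\sum_{Q\subsetneq Q'\subset P(\sigma)}I_{Q'}(e_{Q'}(\sigma)).
\]
By (I2) this is the module $I_{P(\sigma)}(\St_Q^{P(\sigma)}(\sigma))$ of \cite{Abe23}.
With $\sigma$ simple and supersingular, these are exactly the simple $\HH$-modules \cite[Theorem~1.1]{Abe19a}.

\section{Reduction to supersingular modules}
In this section we prove Theorem~\ref{thm:A}.

\subsection{A regular sequence}\label{subsec:R}
Fix $P$, and let $\alpha\in\Delta$ and $X\subset\Delta$ be orthogonal to $\Delta_P$.
Let $\Theta_\alpha\subset\Lambda_\alpha$ be the inverse image of a fixed generator of $\nu(\Lambda_\alpha)$.
It is a coset of $Z_\kappa\cap\Lambda_\alpha$.
Define
\[
\tau_\alpha = \frac{1}{\#\Theta_\alpha}\sum_{\lambda\in\Theta_\alpha}T^P_\lambda,\quad x_\alpha = 1 - \tau_\alpha,\quad x_X = \prod_{\alpha\in X}x_\alpha,\quad R_X = \HH_P\Big/\sum_{\alpha\in X}x_\alpha\HH_P.
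\]

\begin{lem}\label{lem:R}
\begin{enumerate}
\item The element $x_\alpha$ is central, and it generates the same ideal as the $T^P_\lambda - 1$, $\lambda\in\Lambda_\alpha$.
\item $R_X$ is a generic algebra for the group $W_P(1)/\Lambda_X$.
\item If $\alpha\notin X$, then $x_\alpha$ is not a zero divisor in $R_X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The group $W_P(1)$ normalizes $\Lambda_\alpha$ and fixes $\alpha^\vee$, so it stabilizes $\Theta_\alpha$.
As $\ell_P = 0$ on $\Theta_\alpha$, the element $\tau_\alpha$ is central.
For $t\in Z_\kappa\cap\Lambda_\alpha$ we have $T^P_t\tau_\alpha = \tau_\alpha$.
So modulo $x_\alpha$ we get $T^P_t = 1$, and then $T^P_\lambda = \tau_\alpha = 1$ for $\lambda\in\Theta_\alpha$.
These elements generate $\Lambda_\alpha$.
The other inclusion is clear.

(2) By (1), (G1) and (G2), the kernel of $\HH_P\to R_X$ is spanned by the $T^P_{w\lambda} - T^P_w$ with $\lambda\in\Lambda_X$.
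So $R_X$ has a basis indexed by $W_P(1)/\Lambda_X$, which inherits the braid and quadratic relations.
The image $\overline\Lambda_X\subset\Omega_P$ of $\Lambda_X$ is normal in $W_P$, hence commutes with $W_{\aff,P}$.
Thus $W_P(1)/\Lambda_X$ is an extension of $W_{\aff,P}\rtimes(\Omega_P/\overline\Lambda_X)$ by $Z_\kappa/(Z_\kappa\cap\Lambda_X)$.
The parameter $c$ descends because $\Lambda_X\cap W^\aff_P(1)\subset Z_\kappa$.

(3) Take a linear form $\xi$ on $X_*(S)\otimes\R$ which is $1$ on $\nu(\Theta_\alpha)$ and vanishes on $\beta^\vee$ for $\beta\in X$.
Grade the vector space $R_X$ by $\deg T^P_{n_w\lambda} = \xi(\nu(\lambda))$.
Multiplication by $\tau_\alpha$ raises the degree by one, so multiplication by $1 - \tau_\alpha$ preserves the component of lowest degree of any element.
\end{proof}

By (1), an $\HH_P$-module $\sigma$ is an $R_X$-module if and only if $X\subset\Delta_{P(\sigma)}$.
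If it satisfies (SS) over $\HH_P$, it does so over $R_X$.

\subsection{The action of the center}
\begin{proof}[Proof of Theorem~\ref{thm:A}~(1)]
A central element acts on $\Ext^i_\HH(\pi_1,\pi_2)$ in the same way through either argument.
So we may suppose that $\pi_1$ and $\pi_2$ have the same central character, and we must show that $P_1 = P_2$ and $P(\sigma_1) = P(\sigma_2)$.

Let $\sigma$ be a simple supersingular $\HH_P$-module, $\varphi\in I_P(\sigma)$ and $h\in\HH$.
If $\mu\in\Lambda(1)$ is not $P$-negative, then $\varphi(hE(\mu))T^P_{\lambda_P} = \varphi(hE(\mu)E(\lambda_P)) = 0$, so $\varphi(hE(\mu)) = 0$.
Therefore
\[
(\varphi z_\OO)(h) = \varphi(hz_\OO) = \varphi(h)z^P_{\OO_P},
\]
where $\OO_P$ is the $W_P(1)$-stable set of $P$-negative elements of $\OO$.
Take for $\OO$ the set of conjugates of a set $\Theta\subset\Lambda(1)$ on which $\nu$ has a constant dominant value $y$.
Each vector in $\nu(\OO_P)$ has a dominant $W_{0,P}$-conjugate, so $\nu(\OO_P)\subset W_{0,P}\,y$.
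We deduce the following.
\begin{itemize}
\item[(a)] If the stabilizer of $y$ is $W_{0,P}$ and $\Theta$ is $W_P(1)$-stable, then $\OO_P = \Theta$, and $z_\OO$ acts on $I_P(\sigma)$ by the scalar by which $\sum_{\lambda\in\Theta}T^P_\lambda$ acts on $\sigma$.
\item[(b)] If $W_{0,P}$ does not fix $y$, then $\ell_P > 0$ on $\OO_P$, and $z_\OO$ kills $I_P(\sigma)$.
\end{itemize}
For $\Theta = \{\lambda_{P_2}\}$, the element $z_\OO$ is non-zero on $\pi_2$ by (a), hence on $\pi_1$, and (b) gives $P_1\subset P_2$.
By symmetry $P_1 = P_2 = P$.
For $\alpha$ orthogonal to $\Delta_P$ and $n$ large, (a) applies to $\{\lambda_P^n\}$ and to $\lambda_P^n\Theta_\alpha$.
Hence $\tau_\alpha$ acts by the same scalar on $\sigma_1$ and $\sigma_2$, and $P(\sigma_1) = P(\sigma_2)$ by Lemma~\ref{lem:R}~(1).
\end{proof}

\subsection{Generalized Steinberg modules in coordinates}
From now on we fix $P$ and a set $D\subset\Delta$ orthogonal to $\Delta_P$.
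The letters $X,Y$ denote subsets of $D$, and $P_X$ is the parabolic subgroup with simple roots $\Delta_P\cup X$.
For an $R_X$-module $\sigma$ put $I_X(\sigma) = I_{P_X}(e_{P_X}(\sigma))\subset I_P(\sigma)$, and for an $R_D$-module $\sigma$ put
\[
\pi_X(\sigma) = I_X(\sigma)\Big/\sum_{X\subsetneq X'\subset D}I_{X'}(\sigma).
\]
If $P(\sigma) = P_D$, this is $I(P,\sigma,P_X)$.
So Theorem~\ref{thm:A}~(2) follows from Lemma~\ref{lem:R}~(2) and the next theorem, which is proved in subsection~\ref{subsec:proof}.

\begin{thm}\label{thm:main}
For arbitrary $R_D$-modules $\sigma_1,\sigma_2$ we have
\[
\Ext^i_\HH(\pi_X(\sigma_1),\pi_Y(\sigma_2))\simeq\Ext_{R_D}^{i - \#(X\sd Y)}(\sigma_1,\sigma_2).
\]
\end{thm}

For $w\in W_0^P$ set $A(w) = \{\alpha\in D\mid w(\alpha) > 0\}$.

\begin{lem}\label{lem:coord}
$I_X(\sigma)$ consists of the $\varphi\in I_P(\sigma)$ such that $\varphi_w = 0$ whenever $X\not\subset A(w)$.
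Consequently the coordinates identify $\pi_X(\sigma)$ with $\bigoplus_{A(w) = X}\sigma$.
\end{lem}
\begin{proof}
Let $\varphi\in I_X(\sigma)$, $\alpha\in X\setminus A(w)$ and $s = s_\alpha$.
Then $T_{n_w} = T_{n_{ws}}T_{n_s}$, so $\varphi_w = \varphi(T_{n_{ws}})T^{P_X}_{n_s} = 0$ by \eqref{eq:kill}.
The remaining $w$ form $W_0^{P_X}$, and by (I2) for $P_X$ the corresponding coordinates are arbitrary.
\end{proof}

\subsection{The Koszul resolution}
By a \emph{cube} we mean a family $(N_K)$ of submodules of a module, indexed by the subsets $K$ of a finite ordered set, such that $N_{K'}\subset N_K$ for $K\subset K'$.
Its complex has $\bigoplus_{\#K = k}N_K$ in degree $k$, and the alternating sum of the inclusions as differential.
We call the cube \emph{constant in the direction $\alpha$} if $N_{K\cup\{\alpha\}} = N_K$ for all $K$.
In this case the complex is the cone of an isomorphism, so it is exact.

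Left multiplication on values makes $I_P(\HH_P)$ an $(\HH_P,\HH)$-bimodule.
Define
\[
M_X = \{\varphi\in I_P(\HH_P)\mid\varphi_w\in x_{X\setminus A(w)}\HH_P\text{ for all }w\in W_0^P\}.
\]
By Lemma~\ref{lem:coord}, $M_{\{\alpha\}}$ is the inverse image of $I_{\{\alpha\}}(R_{\{\alpha\}})$ under $I_P(\HH_P)\to I_P(R_{\{\alpha\}})$.
Lemma~\ref{lem:R}~(3) gives $x_K\HH_P = \bigcap_{\alpha\in K}x_\alpha\HH_P$ for $K\subset D$, whence $M_X = \bigcap_{\alpha\in X}M_{\{\alpha\}}$.
Thus $M_X$ is a sub-bimodule.

\begin{prop}\label{prop:Koszul}
The bimodules $N_K = x_{X\cap K}M_{X\sd K}\simeq M_{X\sd K}$, $K\subset D$, form a cube whose complex is a resolution of $\pi_X(R_D)$.
\end{prop}
\begin{proof}
The space $N_K$ is the direct sum over $w\in W_0^P$ of
\[
x_{X\cap K}\,x_{(X\sd K)\setminus A(w)}\HH_P = x_{X\setminus A(w)}\,x_{K\setminus(X\sd A(w))}\HH_P.
\]
For fixed $w$ the right hand sides form a cube.
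If $A(w)\ne X$, it is constant in any direction $\alpha\in X\sd A(w)$.
If $A(w) = X$, it is $(x_K\HH_P)_K$.
The complex of this cube is the Koszul complex of $(x_\alpha)_{\alpha\in D}$, which resolves $R_D$ by Lemma~\ref{lem:R}~(3).

By Lemma~\ref{lem:coord}, the map $I_P(\HH_P)\to I_P(R_D)$ sends $M_X$ onto $I_X(R_D)$.
The composite $M_X\to\pi_X(R_D)$ is the reduction $\HH_P\to R_D$ on the coordinates with $A(w) = X$ and is zero on the others.
So it is the required augmentation.
\end{proof}

For $X\subset Y$, let $M_X^Y\subset I_P^{P_Y}(\HH_P)$ be the analogue of $M_X$ for the Levi subgroup of $P_Y$.

\begin{lem}\label{lem:M}
We have $M_X\simeq I_{P_X}(M_X^X)$ and $L_{P_Y}(M_X)\simeq M^Y_{X\cap Y}$.
\end{lem}
\begin{proof}
Put $Q = P_Y$ and let $\psi\in I_Q(I_P^Q(\HH_P))$ correspond to $\varphi\in I_P(\HH_P)$.
Each element of $W_0^P$ is uniquely $uv$ with $u\in W_0^Q$ and $v\in W_{0,Q}\cap W_0^P$.
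We have $\varphi_{uv} = (\psi_u)_v$ and $A(uv)\cap Y = A(v)\cap Y$.
For $Y = X$ this gives the first isomorphism.

Since $A(v)\supset D\setminus Y$, it also shows that the $\HH_Q^-$-linear map $\psi\mapsto\psi(1)$ sends $M_X$ onto the $\HH_Q$-module $M^Y_{X\cap Y}$.
As $L_Q$ is the localization at $T^Q_{\lambda_Q}$, it remains to see that $T^*_{\lambda_Q}$ kills the kernel.
So let $\psi(1) = 0$.
The coordinate of $\psi T^*_{\lambda_Q}$ at $u\in W_0^Q$ is $\psi(T^*_{\lambda_Q}T_{n_u})$.
For $u = 1$ it is $\psi(1)T^Q_{\lambda_Q} = 0$.
For $u\ne 1$, write $T_{n_u} = T_{n_{u'}}T_{n_s}T_{n_{u''}}$ with $u'\in W_{0,Q}$, $s = s_\alpha$ and $\alpha\in\Delta\setminus\Delta_Q$.
The element $T^*_{\lambda_Q} = j_Q^{-*}(T^Q_{\lambda_Q})$ commutes with $T_{n_{u'}} = j_Q^{-*}(T^Q_{n_{u'}})$, and it lies in $\HH T^*_{n_s}$ by \eqref{eq:length}.
Since $T^*_{n_s}T_{n_s} = 0$, we get $T^*_{\lambda_Q}T_{n_u} = 0$.
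\end{proof}

\subsection{Two vanishing results}
\begin{lem}\label{lem:vanishing}
Assume that $P_D = G$, and let $\sigma$ be an $R_D$-module.
\begin{enumerate}
\item If $P\subset Q\subsetneq G$, then $\Ext^i_\HH(I_Q(\rho),e_G(\sigma)) = 0$ for all $\HH_Q$-modules $\rho$ and all $i$.
\item $\Ext^i_\HH(e_G(R_D),e_G(\sigma))$ vanishes for $i > 0$. For $i = 0$, evaluation at $1$ identifies it with $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Taking a free resolution of $\rho$, we reduce to $\rho = \HH_Q$.
Let $Q'$ be as in (I3) and $\mu = \lambda_{Q'}^{-1}$.
By (I3) and (I1), $I_Q(\HH_Q)$ is the direct limit of $\HH\to\HH\to\cdots$, where each map is left multiplication by $T_\mu$.
So it has a free resolution
\[
0\to\bigoplus_{n\ge 0}b_n\HH\xrightarrow{\ b_n\mapsto b_n - b_{n + 1}T_\mu\ }\bigoplus_{n\ge 0}b_n\HH\to I_Q(\HH_Q)\to 0.
\]
We have $P\subset Q'\subsetneq G$, so $\langle\alpha,\nu(\mu)\rangle\ne 0$ for some $\alpha\in D$.
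Hence a reduced expression of $\mu$ has a letter in $S_D$, and $T_\mu$ kills $e_G(\sigma)$ by \eqref{eq:kill}.
Therefore $\Hom_\HH(\cdot,e_G(\sigma))$ turns the differential into the identity.

(2) Let $f$ be the average of the $T_t$, $t\in Z_\kappa\cap W'_D$.
It is a central idempotent, and the $fT_w$, $w\in W(1)/(Z_\kappa\cap W'_D)$, form a basis of $f\HH$.
For $u$ in the group generated by $S_D$, put $U_u = fT_{\tilde u}$ with a lift $\tilde u\in W'_D$.
By (G3), $U_s^2 = -U_s$ for $s\in S_D$.
The right ideal $U_s\HH$ is spanned by the $fT_w$ such that $s$ is a left descent of $w$.

Consider the cube $F_K = f\HH\cap\bigcap_{s\in K}U_s\HH$, $K\subset S_D$.
It is a direct sum of cubes, one for each basis vector $fT_w$.
The summand for $w$ is constant in the direction of any left descent of $w$ in $S_D$, and is concentrated in degree zero if there is none.
So the complex resolves $\overline F = f\HH/\sum_{s\in S_D}U_s\HH$.
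If $K$ generates an infinite group, then $F_K = 0$.
Otherwise $F_K = U_{w_K}\HH$ for the longest element $w_K$ of this group.
As in any $0$-Hecke algebra \cite{Nor79}, $U_{w_K}U_s = -U_{w_K}$ for $s\in K$, so $\pm U_{w_K}$ is idempotent.
Thus the resolution is projective, and $\Hom_\HH(F_K,e_G(\sigma)) = e_G(\sigma)U_{w_K}$.
This is $\sigma$ for $K = \emptyset$, and zero otherwise by \eqref{eq:kill}.

It remains to show that the map $\overline F\to e_G(R_D)$, $fh\mapsto 1\cdot h$, is bijective.
If $\tilde s\in W'_D$ lifts $s\in S_D$, then $fT^*_{\tilde s}h = (U_s + f)h$ equals $fh$ in $\overline F$.
By the braid relations, the class of $fT^*_w$ therefore depends only on the coset $W'_Dw$.
As $W(1) = W'_DW_P(1)$, the space $\overline F$ is spanned by the classes of the $fT^*_w$ with $w\in\Lambda_D\backslash W_P(1)$.
They are sent to the basis $\{T^{P*}_w\}$ of $R_D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
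Let $\sigma$ be an $R_D$-module.
For $v\in\sigma$ define $m_v\colon M_X\to I_X(\sigma)$ by $m_v(\varphi)(h) = v\varphi(h)$.

\begin{prop}\label{prop:dual}
The group $\Ext^i_\HH(M_X,\pi_Y(\sigma))$ vanishes unless $X = Y$ and $i = 0$.
In that case $v\mapsto m_v$ identifies it with $\sigma$ as an $\HH_P$-module.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{eq:MI}
\Ext^i_\HH(M_X,I_Y(\sigma)) =
\begin{cases}
\{m_v\mid v\in\sigma\}\simeq\sigma & (Y\subset X,\ i = 0),\\
0 & (\text{otherwise}).
\end{cases}
\end{equation}
By \eqref{eq:adjunction} and Lemma~\ref{lem:M}, the left hand side is $\Ext^i_{\HH_{P_Y}}(M^Y_{X\cap Y},e_{P_Y}(\sigma))$.
We now apply the preceding results to the Levi subgroup of $P_Y$, with $Y$ in place of $D$.
For $X'\subsetneq Y$ the module $M^Y_{X'}$ is induced from $P_{X'}$, so all its extension groups into $e_{P_Y}(\sigma)$ vanish by Lemma~\ref{lem:vanishing}~(1).
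This settles the case $Y\not\subset X$.
In the resolution of $e_{P_Y}(R_Y)$ given by Proposition~\ref{prop:Koszul}, the terms of positive degree are sums of such modules.
Hence the augmentation $M^Y_Y\to e_{P_Y}(R_Y)$, $\varphi\mapsto\varphi(1)$, induces isomorphisms on $\Ext^i(\cdot,e_{P_Y}(\sigma))$, and Lemma~\ref{lem:vanishing}~(2) settles the case $Y\subset X$.
Indeed $v\in\sigma$ corresponds to $\varphi\mapsto v\varphi(1)$, whose adjoint is $m_v$.

Next consider the cube $(I_{Y\cup K}(\sigma))_{K\subset D\setminus Y}$.
By Lemma~\ref{lem:coord}, its coordinate at $w$ is zero if $Y\not\subset A(w)$, is concentrated in degree zero if $A(w) = Y$, and otherwise is constant in a direction $\alpha\in A(w)\setminus Y$.
So its complex is a finite left resolution of $\pi_Y(\sigma)$.
The terms are acyclic for $\Hom_\HH(M_X,\cdot)$ by \eqref{eq:MI}.
Splitting the resolution into short exact sequences from the left, we see that $\pi_Y(\sigma)$ is acyclic too and that $\Hom_\HH(M_X,\pi_Y(\sigma))$ is the cokernel of
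\[
\bigoplus_{\alpha\in D\setminus Y}\Hom_\HH(M_X,I_{Y\cup\{\alpha\}}(\sigma))\to\Hom_\HH(M_X,I_Y(\sigma)).
\]
By \eqref{eq:MI}, the target is zero if $Y\not\subset X$, the map is surjective if $Y\subsetneq X$, and it is $0\to\sigma$ if $Y = X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dual}, the resolution in Proposition~\ref{prop:Koszul} computes $\Ext^j_\HH(\pi_X(R_D),\pi_Y(\sigma_2))$, and only $K = X\sd Y$ contributes.
So this group is $\sigma_2$ for $j = \#(X\sd Y)$ and zero for other $j$.
The identification is $R_D$-linear because the resolution consists of bimodules.

By Lemma~\ref{lem:coord}, the $(R_D,\HH)$-bimodule $\pi_X(R_D)$ is free over $R_D$, and $\pi_X(\sigma_1) = \sigma_1\otimes_{R_D}\pi_X(R_D)$.
The tensor-hom adjunction therefore gives a spectral sequence
\[
\Ext^i_{R_D}\bigl(\sigma_1,\Ext^j_\HH(\pi_X(R_D),\pi_Y(\sigma_2))\bigr)\Rightarrow\Ext^{i + j}_\HH(\pi_X(\sigma_1),\pi_Y(\sigma_2)).
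\]
It is concentrated in the row $j = \#(X\sd Y)$, and the theorem follows.
\end{proof}

\begin{rem}\label{rem:comparison}
Let $P_1 = P_2 = P$ in Theorem~\ref{thm:A}, and define $D$ by $P_D = P(\sigma_1)\cap P(\sigma_2)$.
In \cite[Section~3]{Abe23} the result reads as follows.
The group $\Ext^i_\HH(\pi_1,\pi_2)$ is zero unless $Q_2\subset P(\sigma_1)$ and $\Delta_{P(\sigma_1)}\subset\Delta_{Q_1}\cup\Delta_{P(\sigma_2)}$.
In that case, with $r = \#(\Delta_{Q_1\cap P_D}\sd\Delta_{Q_2})$, it is isomorphic to each of
\begin{gather*}
\Ext^i_{\HH_{P_D}}(\St^{P_D}_{Q_1\cap P_D}(\sigma_1),\St^{P_D}_{Q_2}(\sigma_2)),\\
\Ext^{i - r}_{\HH_{P_D}}(e_{P_D}(\sigma_1),e_{P_D}(\sigma_2)),\qquad\Ext^{i - r}_{R_D}(\sigma_1,\sigma_2).
\end{gather*}
These three groups are isomorphic by Theorem~\ref{thm:main} for the Levi subgroup of $P_D$.
If $P(\sigma_1) = P(\sigma_2)$, the two conditions hold, and the assertion is Theorem~\ref{thm:A}~(2).
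If not, some central $x_\alpha$ is zero on one of $\sigma_1,\sigma_2$ and invertible on the other.
Then the three groups vanish, and so does $\Ext^i_\HH(\pi_1,\pi_2)$ by Theorem~\ref{thm:A}~(1).
\end{rem}

\section{$\Ext^1$ in the supersingular case}
In this section $\HH$ is any generic algebra, and we prove Theorem~\ref{thm:B}.
A tilde denotes a lift to $W(1)$.
The group $W$ acts on the characters of $Z_\kappa$ by $(w\chi)(t) = \chi(\tilde w^{-1}t\tilde w)$.
For a reflection $s$ we have
\begin{equation}\label{eq:c}
(w\chi)(c_{\tilde w\tilde s\tilde w^{-1}}) = \chi(c_{\tilde s}).
\end{equation}

\subsection{Characters of $\HH^\aff$}
Let $\Xi,\Xi'$ be characters of $\HH^\aff$ with restrictions $\chi,\chi'$ to $Z_\kappa$.
For $s\in S(\Xi)$, the defining relations give $\Xi(T_{\tilde s}) = \chi(c_{\tilde s})$ and $s\chi = \chi$.
For $s\in S_\aff$, let $C_s$ be the space of functions $a$ on the lifts of $s$ with $a(t\tilde st') = \chi(t)a(\tilde s)\chi'(t')$ for $t,t'\in Z_\kappa$.
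It is a line if $s\chi = \chi'$, and zero otherwise.
Put $S_2 = S(\Xi)\sd S(\Xi')$ and
\[
S_1(\Xi,\Xi') = \{s\in S_\aff\mid s\chi = \chi',\ \chi(c_{\tilde s}) = 0,\ \text{$s$ commutes with no element of $S_2$}\}.
\]
We call $S(\Xi)\setminus S(\Xi')$ and $S(\Xi')\setminus S(\Xi)$ the two sides of $S_2$.
Define a graph $\Gamma$ as follows.
It is empty if $\chi\ne\chi'$.
If $\chi = \chi'$, its set of vertices is $S_2$; two vertices on the same side are joined if their product has finite order, and two on opposite sides are joined if they commute.
Let $\widetilde H^0(\Gamma)$ be the space of functions on the set of components of $\Gamma$, modulo constants.

\begin{prop}\label{prop:aff}
$\Ext^1_{\HH^\aff}(\Xi,\Xi')\simeq\bigoplus_{s\in S_1(\Xi,\Xi')}C_s\oplus\widetilde H^0(\Gamma)$.
\end{prop}
\begin{proof}
Every extension splits over $Z_\kappa$.
So it is given by a linear form $d$ on $\HH^\aff$ which vanishes on $C[Z_\kappa]$ and satisfies $d(hh') = \Xi(h)d(h') + d(h)\Xi'(h')$.
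The split extensions correspond to the multiples of $\partial = \Xi - \Xi'$ if $\chi = \chi'$, and to $d = 0$ otherwise.
The form $d$ is determined by the functions $a_s\in C_s$, $a_s(\tilde s) = d(T_{\tilde s})$.
By Matsumoto's theorem, a family $(a_s)$ arises in this way if and only if it respects the quadratic relations and the braid relations of rank two.

The quadratic relation reads $(\Xi(T_{\tilde s}) + \Xi'(T_{\tilde s}) - \chi(c_{\tilde s}))a_s(\tilde s) = 0$.
If $a_s\ne 0$, then $\chi'(c_{\tilde s}) = \chi(c_{\tilde s})$ by \eqref{eq:c}, and each of $\Xi(T_{\tilde s}),\Xi'(T_{\tilde s})$ is this number or zero.
So in this case the relation says that $\chi(c_{\tilde s}) = 0$ or $s\in S_2$, and the first alternative forces $s\notin S(\Xi)\cup S(\Xi')$.

Let $s\ne s'$ have product of finite order $m$, and expand both sides of their braid relation by the Leibniz rule
\[
d(T_{\tilde s_1}\dotsm T_{\tilde s_m}) = \sum_k\Xi(T_{\tilde s_1}\dotsm T_{\tilde s_{k - 1}})\,a_{s_k}(\tilde s_k)\,\Xi'(T_{\tilde s_{k + 1}}\dotsm T_{\tilde s_m}).
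\]
The $k$-th term is non-zero exactly when $a_{s_k}\ne 0$, all earlier letters are in $S(\Xi)$, and all later letters are in $S(\Xi')$.

\emph{Case 1: one letter, say $s$, is outside $S(\Xi)\cup S(\Xi')$.}
In a non-zero term, the $k$-th letter must be the only occurrence of $s$.
So the relation holds if $a_s = 0$ or $m\ge 4$.
Let $a_s\ne 0$, so that $s\chi = \chi'$ and $\chi(c_{\tilde s}) = 0$.
If $m = 3$, a non-zero term requires $s'\in S(\Xi)\cap S(\Xi')$.
But then $\chi'(c_{\tilde s'})\ne 0$, while $s's$ conjugates $s'$ to $s$ and sends $\chi'$ to $\chi$; this contradicts \eqref{eq:c}.
So the relation holds for $m = 3$ as well.
If $m = 2$, it reads $\Xi(T_{\tilde s\tilde s'\tilde s^{-1}}) = \Xi'(T_{\tilde s'})$, which by \eqref{eq:c} means $s'\notin S_2$.
Thus the $a_s$ with $s\notin S(\Xi)\cup S(\Xi')$ are arbitrary for $s\in S_1(\Xi,\Xi')$, and zero otherwise.

\emph{Case 2: both letters are in $S(\Xi)\cup S(\Xi')$.}
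An element $s$ of this set fixes $\chi$ or $\chi'$, so $C_s = 0$ unless $\chi = \chi'$.
Let $\chi = \chi'$.
The component $\partial_s\in C_s$ of $\partial$ is non-zero exactly for $s\in S_2$, and for these $s$ we write $a_s = u(s)\partial_s$.
The relation holds if $(a_s,a_{s'})$ is a multiple of $(\partial_s,\partial_{s'})$.
This leaves the case where $s,s'\in S_2$ and $u(s)\ne u(s')$; if they are on opposite sides, we name them so that $s\in S(\Xi)$.
Subtracting $u(s')\partial$, we may assume $a_{s'} = 0\ne a_s$.
If $s,s'$ are on the same side, the relation has exactly one non-zero term: $s$ must be the last letter if the side is $S(\Xi)\setminus S(\Xi')$, and the first letter otherwise.
If they are on opposite sides, only the word $ss'$ has a non-zero term.
So the relation fails exactly when $s$ and $s'$ are joined in $\Gamma$.
Thus the condition on $u$ is that it be constant on the components of $\Gamma$, and the split extensions correspond to constant $u$.
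\end{proof}

Suppose that $S(\Xi)$ and $S(\Xi')$ generate finite groups.
Then any two vertices on the same side are joined.
So $\varepsilon(\Xi,\Xi') = \dim\widetilde H^0(\Gamma)$ is $1$ if $\chi = \chi'$, both sides are non-empty and no element of one side commutes with an element of the other; it is $0$ in all other cases.

\begin{rem}
Under this finiteness assumption Proposition~\ref{prop:aff} agrees with \cite[Proposition~4.1]{Abe23}.
Without it, the condition of finite order in the definition of $\Gamma$ is needed, as the trivial and sign characters in type $\widetilde A_1$ show.
\end{rem}

\subsection{From $\HH^\aff$ to $\HH$}
\begin{prop}\label{prop:ses}
Let each of the $\HH$-modules $\pi,\pi'$ be a finite direct sum of eigenspaces for $\HH^\aff$.
Then there is an exact sequence \eqref{eq:ses}, the last map being restriction.
\end{prop}
\begin{proof}
We write linear maps on the right.
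The group $\Omega$ acts on $\Hom_{Z_\kappa}(\pi,\pi')$ by $b\cdot\omega = T_\omega^{-1}bT_\omega$ $(\omega\in\Omega(1))$.
This module is the direct sum of the two $\Omega$-submodules
\[
B = \Hom_{\HH^\aff}(\pi,\pi') = \bigoplus_\Xi\Hom_C(\pi_\Xi,\pi'_\Xi),\qquad B' = \bigoplus_{\Xi\ne\Xi'}\Hom_{Z_\kappa}(\pi_\Xi,\pi'_{\Xi'}).
\]
Let $\mathcal{E}$ be an extension of $\pi$ by $\pi'$ over $\HH^\aff$, and split it over $Z_\kappa$ as $\pi\oplus\pi'$.
Let $\delta_\omega$ be the diagonal action of $T_\omega$.
To make $\mathcal{E}$ an extension over $\HH$ is to give operators $g_\omega = \delta_\omega(1 + b_\omega)$ for $\omega\in\Omega(1)$, with $b_\omega\in\Hom_C(\pi,\pi')$, such that
\begin{itemize}
\item[(i)] $g_\omega^{-1}T_wg_\omega = T_{\omega^{-1}w\omega}$ on $\mathcal{E}$ for all $w\in W^\aff(1)$;
\item[(ii)] $g_\omega g_{\omega'} = g_{\omega\omega'}$, and $g_t = T_t$ for $t\in Z_\kappa$.
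\end{itemize}
Taking $w\in Z_\kappa$ in (i) gives $b_\omega\in B\oplus B'$, and (ii) says that $b_{\omega\omega'} = b_\omega\cdot\omega' + b_{\omega'}$ and $b_t = 0$.
For a given $\omega$, condition (i) has a solution exactly when $\omega$ fixes the class of $\mathcal{E}$, and then the solutions $b_\omega$ form a coset of $B$.

Suppose that the class is $\Omega$-invariant, and let $b_\omega$ be the unique solution in $B'$.
Then $b_\omega\cdot\omega' + b_{\omega'}\in B'$ is a solution for $\omega\omega'$, and $0$ is a solution for $t\in Z_\kappa$.
By uniqueness (ii) holds.
This proves the surjectivity.

If $\mathcal{E} = \pi\oplus\pi'$ over $\HH^\aff$, the solutions of (i) and (ii) are the cocycles $\Omega\to B$.
An equivalence between two such extensions has the form $1 + b$ with $b\in B$, and it changes the cocycle by a coboundary.
So the kernel of restriction is $H^1(\Omega,B)$.
\end{proof}

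\subsection{The explicit formula}
Let $\pi,\pi'$ be simple and satisfy (SS).
We finish the proof of Theorem~\ref{thm:B} by computing the outer terms of \eqref{eq:ses}.
Stabilizers are denoted by subscripts.
Since $\pi$ is simple, the characters occurring in it form one $\Omega$-orbit, and each $\pi_\Xi\ne 0$ is a simple $\Omega(1)_\Xi$-module.
For any such $\Xi$ we have
\begin{equation}\label{eq:left}
H^1(\Omega,\Hom_{\HH^\aff}(\pi,\pi'))\simeq
\begin{cases}
\Hom(\Omega_\Xi,C) & (\pi\simeq\pi'),\\
0 & (\pi\not\simeq\pi').
\end{cases}
\end{equation}
Indeed, a finite-dimensional representation of a commutative group without invariants has no cohomology: on each generalized eigenspace some $\omega - 1$ is invertible, and it acts by zero on cohomology.
As $B^\Omega = \Hom_\HH(\pi,\pi')$, this gives the second case.
If $\pi = \pi'$, Shapiro's lemma gives $H^1(\Omega_\Xi,\End_C(\pi_\Xi))$.
By Burnside's theorem $\End_C(\pi_\Xi)$ is spanned by the $T_\omega$, $\omega\in\Omega(1)_\Xi$.
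They are eigenvectors for $\Omega_\Xi$, because commutators lie in $Z_\kappa$.
So $\End_C(\pi_\Xi)$ is the direct sum of $C$ and a representation without invariants, which gives the first case.

For the other term, $\Omega$ permutes the summands of
\[
\Ext^1_{\HH^\aff}(\pi,\pi') = \bigoplus_{\Xi,\Xi'}\Ext^1_{\HH^\aff}(\Xi,\Xi')\otimes\Hom_C(\pi_\Xi,\pi'_{\Xi'}).
\]
An element $\omega\in\Omega(1)_{\Xi,\Xi'}$ acts on the first factor by $d\mapsto(h\mapsto d(T_\omega hT_\omega^{-1}))$.
It permutes the lines $C_s$.
It fixes $\partial$ and preserves each side of $S_2$, so it acts trivially on $\widetilde H^0(\Gamma)$.
Hence Proposition~\ref{prop:aff} gives
\begin{multline}\label{eq:right}
\Ext^1_{\HH^\aff}(\pi,\pi')^\Omega\simeq\bigoplus_{(\Xi,\Xi')}\Bigl(\Hom_{\Omega(1)_{\Xi,\Xi'}}(\pi_\Xi,\pi'_{\Xi'})^{\oplus\varepsilon(\Xi,\Xi')}\\
\oplus\bigoplus_s\bigl(C_s\otimes\Hom_C(\pi_\Xi,\pi'_{\Xi'})\bigr)^{\Omega_{\Xi,\Xi',s}}\Bigr).
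\end{multline}
Here $(\Xi,\Xi')$ runs over representatives of the $\Omega$-orbits of pairs of characters occurring in $\pi$ and $\pi'$, and $s$ runs over representatives of the $\Omega_{\Xi,\Xi'}$-orbits in $S_1(\Xi,\Xi')$.
This completes the proof of Theorem~\ref{thm:B}.

\subsection{Example: $\mathrm{GL}_2$}
Here $S_\aff = \{s_0,s_1\}$, the product $s_0s_1$ has infinite order, and a generator $\omega$ of $\Omega\simeq\Z$ exchanges $s_0$ and $s_1$.
We have $\chi(c_{\tilde s})\ne 0$ if and only if $s\chi = \chi$.
A simple supersingular module $\pi$ restricts to $\Xi\oplus\Xi'$, where $\omega$ exchanges $\Xi$ and $\Xi'$, and $\Omega_\Xi$ is generated by $\omega^2$, which has a central lift.
For $\pi' = \pi$, the space \eqref{eq:left} is a line, and the pair $(\Xi,\Xi)$ contributes nothing to \eqref{eq:right}.
For the pair $(\Xi,\Xi')$ we have $\varepsilon = 1$ and $S_1 = \emptyset$ if $s_1\chi = \chi$, and $\varepsilon = 0$ and $S_1 = S_\aff$ otherwise.
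So $\dim\Ext^1_\HH(\pi,\pi)$ is $2$ in the first case and $3$ in the second, as in \cite{Abe23}; compare \cite[Corollary~6.7]{BP12}, where the central character is fixed.

\end{document}
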